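\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of weak amenability for free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ir}{Irr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
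\newcommand{\h}{\widehat}
\newcommand{\Cr}{C_{\mathrm{red}}}

\begin{document}

\begin{abstract}
We give an elementary proof of A. Freslon's theorem that $\F O_{N}^{+}$ and $\F U_{N}^{+}$ have Cowling-Haagerup constant $1$ for all $N\geqslant 2$. In the orthogonal case, one commutation relation and two factorizations of a polynomial of degree four give an explicit dilation of the multiplier $z^{\mathrm{length}}$. Both its complete boundedness and, for real $z$, its complete positivity can be read off this dilation. The same formula bounds the completely bounded norm of the projection onto length $d\geqslant 1$ by $2d$. The unitary case then follows from a computation with reduced words.
\end{abstract}

\maketitle

\section{Introduction}

The compact quantum groups $O_{N}^{+}$ and $U_{N}^{+}$ of S. Wang and A. Van Daele \cite{wang, vdw} are obtained by dropping commutativity from the relations between the entries of an orthogonal or unitary matrix. T. Banica determined their representations in \cite{ban96, ban97}, and their discrete duals $\F O_{N}^{+}$ and $\F U_{N}^{+}$ have since been found to resemble free groups in many respects. For instance, M. Brannan showed in \cite{bra} that they have the Haagerup property.

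Another point of resemblance is weak amenability, in the sense of M. Cowling and U. Haagerup \cite{ch}, with constant $1$. We know of two proofs. The original one, by A. Freslon \cite{fre}, bounds the length projections of $\F O_{N}^{+}$ by a quadratic polynomial. It uses an operator-valued Haagerup inequality and a recursion on blocks, both based on exact norms of intertwiners, and it takes the completely positive multipliers from \cite{bra}. The second one, by K. De Commer, A. Freslon and M. Yamashita \cite{dfy}, also covers non-unimodular quantum groups. It moves the problem to $SU_{q}(2)$ by monoidal equivalence, takes central states from C. Voigt's representations of the Drinfeld double \cite{voi}, and analyses these representations to build a holomorphic family of bounded functionals. Both proofs reach $\F U_{N}^{+}$ through the work of \'E. Ricard and Q. Xu on Khintchine inequalities in free products \cite{rx, frenote}.

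The proof given here needs none of these tools. Besides the general theory and T. Banica's results, it relies only on H. Wenzl's recursion formula. Let $T_{z}$ multiply the coefficients of the $d$-th irreducible representation of $O_{N}^{+}$ by $z^{d}$. We write down isometries $V_{n}$ with orthogonal ranges such that, in a suitable faithful representation,
\begin{equation*}
T_{z}(x) = (1-z^{2})\sum_{m, n\geqslant 0}z^{m+n}V_{m}^{*}(x\otimes 1)V_{n}, \qquad \vert z\vert < 1.
\end{equation*}
This formula comes from an algebraic identity, and all the required estimates follow from it at once. The case $N = 2$ needs no separate treatment.

Our model is the work of T. Pytlik and R. Szwarc \cite{ps} on free groups, where the adjacency operator of the tree is split into a step towards the root and its adjoint. The bound that we get for $T_{z}$ is the one known for trees \cite{hss}. We work modulo compact operators, in the spirit of the boundary of S. Vaes and R. Vergnioux \cite{vv}. Our commutation relation is close to those which E. Habbestad and S. Neshveyev \cite{hn} derive from Wenzl's formula for Temperley-Lieb subproduct systems. At infinity it becomes the relation satisfied by the generator $\alpha$ of $C(SU_{q}(2))$, and the operator $Y$ below corresponds to the element $q^{-1}\alpha + q\alpha^{*}$, which already appears in \cite{dfy}. The free product step combines the reduced word computation familiar from F. Boca's theorem \cite{boca} with the idea of J. Wysocza\'nski's extension \cite{wys} of \cite{ps} to free products of groups. What we have not found in the literature is the factorization of Proposition \ref{prop:identity} and the resulting dilation.

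The paper is organized as follows. Section \ref{sec:prelim} lists the facts that we use without proof, and Section \ref{sec:wa} recalls weak amenability together with a classical criterion for it. The commutation relation is proved in Section \ref{sec:relation} and the dilation in Section \ref{sec:dilation}. Section \ref{sec:final} deals with the free product and concludes with the main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Inner products are linear on the right. We write $\B(H)$ and $\KK(H)$ for the bounded and the compact operators on a Hilbert space $H$, and $\imath$ for identity maps. Tensor products of C*-algebras are minimal, and $\odot$ is the algebraic tensor product.

\subsection{Compact quantum groups}

We refer to \cite{wor, nt} for the following. Let $\G$ be a compact quantum group whose Haar state $h$ is a trace. The coefficients $u^{\alpha}_{ij}$ of its irreducible unitary representations $\alpha\in \Ir(\G)$ form a basis of a Hopf $*$-algebra $\Pol(\G)$, in which
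\begin{equation*}
\Delta(u^{\alpha}_{ij}) = \sum_{k}u^{\alpha}_{ik}\otimes u^{\alpha}_{kj}, \qquad S(u^{\alpha}_{ij}) = (u^{\alpha}_{ji})^{*}, \qquad h(u^{\alpha}_{ij}(u^{\beta}_{kl})^{*}) = \frac{\delta_{\alpha\beta}\delta_{ik}\delta_{jl}}{\dim\alpha}.
\end{equation*}
This algebra acts on the GNS space $L^{2}(\G)$ of $h$, with cyclic vector $\xi_{h}$, and its norm closure there is $\Cr(\G)$. The formula $W^{*}(\xi\otimes a\xi_{h}) = \Delta(a)(\xi\otimes \xi_{h})$ defines a unitary $W$ such that $\Delta(x) = W^{*}(1\otimes x)W$.

Conjugating by the unitary $a\xi_{h}\mapsto S(a)\xi_{h}$ gives a second representation $\pi$ of $\Cr(\G)$ on $L^{2}(\G)$, namely $\pi(x)a\xi_{h} = aS(x)\xi_{h}$. It commutes with $\Cr(\G)$, and $\xi_{h}$ is a cyclic vector for it with vector state $h$. The orthogonality relations show that the component of $x\in\Pol(\G)$ in the span of the coefficients of $\alpha$ is
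\begin{equation}\label{eq:fourier}
\dim(\alpha)\sum_{i, j}\langle \xi_{h}, \pi(x)u^{\alpha}_{ij}\xi_{h}\rangle\, u^{\alpha}_{ji}.
\end{equation}

\subsection{Free quantum groups}

Fix $N\geqslant 2$ and let $0 < q\leqslant 1$ satisfy $q + q^{-1} = N$. The $*$-algebra $\Pol(O_{N}^{+})$ is universally generated by the entries of an $N\times N$ unitary matrix $u$ with self-adjoint entries. Likewise, $\Pol(U_{N}^{+})$ is universally generated by the entries of an $N\times N$ matrix $v$ such that $v$ and its transpose are unitary. The coproducts make $u$ and $v$ representations.

We define the dilated Chebyshev polynomials $\mu_{n}$ by
\begin{equation}\label{eq:generating}
(1 - zs + z^{2})^{-1} = \sum_{n\geqslant 0}\mu_{n}(s)z^{n}.
\end{equation}
They satisfy $\mu_{m}\mu_{n} = \mu_{\vert m-n\vert} + \mu_{\vert m-n\vert+2} + \dots + \mu_{m+n}$.

\begin{thm}[Banica \cite{ban96}]\label{thm:fusion}
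The irreducible representations of $O_{N}^{+}$ form a sequence $(u^{n})_{n\in \N}$ of self-contragredient representations, with $u^{0} = 1$, $u^{1} = u$ and $u\otimes u^{n}\simeq u^{n-1}\oplus u^{n+1}$ for $n\geqslant 1$. The dimension of $u^{n}$ is
\begin{equation*}
D_{n} = q^{-n} + q^{-n+2} + \dots + q^{n}
\end{equation*}
and its character $\sum_{i}u^{n}_{ii}$ is $\mu_{n}(\chi)$, where $\chi = \sum_{i}u_{ii}$. The law of $\chi$ under $h$ is the semicircle law.
\end{thm}

Let $f_{n}$ be the projection of $(\C^{N})^{\otimes n}$ onto the unique copy of $u^{n}$ in $u^{\otimes n}$, so that $f_{n+1}\leqslant 1\otimes f_{n}$. The vector $t = \sum_{i}e_{i}\otimes e_{i}$ is fixed by $u\otimes u$, and we view it as a map $\C\to \C^{N}\otimes \C^{N}$. Wenzl's formula \cite{wenzl} (see also \cite[Section 1]{hn}) states that for $n\geqslant 1$,
\begin{equation}\label{eq:wenzl}
f_{n+1} = (1\otimes f_{n})(1 - c_{n}e)(1\otimes f_{n}), \quad\text{where } e = tt^{*}\otimes 1 \text{ and } c_{n} = \frac{D_{n-1}}{D_{n}}.
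\end{equation}
Note that $c_{n}\to q$, and that $c_{n+1}(N - c_{n}) = 1$ because $ND_{n} = D_{n-1} + D_{n+1}$.

Now set $\A_{1} = \C[\Z]$ and $\A_{2} = \Pol(O_{N}^{+})$. By \cite{wang}, the free product $\A = \A_{1}\ast \A_{2}$ is the Hopf $*$-algebra of a compact quantum group, with dual denoted $\Z\ast \F O_{N}^{+}$. Its Haar state is the free product of the two Haar traces. Its non-trivial irreducible representations are the alternating tensor products of non-trivial irreducible representations of the factors.

\begin{thm}[Banica {\cite[Th\'eor\`eme 1]{ban97}}]\label{thm:embedding}
Let $g$ generate $\Z$. Then $v_{ij}\mapsto gu_{ij}$ identifies $\Pol(U_{N}^{+})$ with a Hopf $*$-subalgebra of $\A$, and extends to an embedding of the reduced C*-algebras.
\end{thm}

\section{Weak amenability and radial multipliers}\label{sec:wa}

An element $a = (a_{\alpha})$ of $\ell^{\infty}(\h{\G}) = \prod_{\alpha}M_{\dim\alpha}(\C)$ defines a \emph{multiplier} $m_{a}$ on $\Pol(\G)$ through $(m_{a}\otimes \imath)(u^{\alpha}) = (1\otimes a_{\alpha})u^{\alpha}$. Complete boundedness and complete positivity always refer to $\Cr(\G)$.

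\begin{de}
The \emph{Cowling-Haagerup constant} $\Lambda_{cb}(\h{\G})$ is the infimum of the numbers $\limsup_{i}\|m_{a_{i}}\|_{cb}$, taken over all nets of finitely supported $a_{i}\in \ell^{\infty}(\h{\G})$ with $(a_{i})_{\alpha}\to 1$ for every $\alpha$. If it is finite, $\h{\G}$ is called \emph{weakly amenable}.
\end{de}

By a \emph{length} we simply mean a finite-to-one map $\Ir(\G)\to \N$ which is invariant under taking contragredients and vanishes exactly at the trivial representation. Given a length, let $P_{d}$ be the multiplier projecting onto the coefficients of length $d$, and let $p_{d}$ be the corresponding orthogonal projection of $L^{2}(\G)$. We set
\begin{equation*}
T_{z} = \sum_{d\geqslant 0}z^{d}P_{d} : \Pol(\G)\to \Pol(\G), \qquad \vert z\vert < 1.
\end{equation*}
We give $u^{n}$ and $g^{\pm n}$ the length $n$, and in $\Z\ast\F O_{N}^{+}$ we add the lengths of the factors of an alternating tensor product. The next lemma is the truncation argument used for free groups, which goes back to U. Haagerup \cite{haa} (see also \cite[Section 12.3]{bo}).

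\begin{lem}\label{lem:criterion}
Assume that for all $0 < r < 1$, the map $T_{r}$ is completely positive and $M_{r} = \sup_{\vert z\vert = r}\|T_{z}\|_{cb}$ is finite. Then $\Lambda_{cb}(\h{\G}) = 1$.
\end{lem}

\begin{proof}
For $x\in \Pol(\G)$ we have $r^{d}P_{d}(x) = \frac{1}{2\pi}\int_{0}^{2\pi}e^{-ids}T_{re^{is}}(x)\,ds$, so that $\|P_{d}\|_{cb}\leqslant M_{r}r^{-d}$ for all $0<r<1$. Hence for each $0<\rho<1$ the series $\sum_{d}\rho^{d}P_{d}$ converges in completely bounded norm. Its sum $T_{\rho}$ is unital and completely positive, so it has completely bounded norm $1$. Take $\rho_{i}\nearrow 1$, and then $n_{i}\geqslant i$ such that $\|\sum_{d\leqslant n_{i}}\rho_{i}^{d}P_{d}\|_{cb}\leqslant 1 + 1/i$. These multipliers show that $\Lambda_{cb}(\h{\G})\leqslant 1$. Evaluating at the unit gives the opposite inequality.
\end{proof}

\section{A commutation relation for the character}\label{sec:relation}

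In this section and the next, $\G = O_{N}^{+}$ and $\HH = L^{2}(\G)$. By the fusion rules, each $u_{ij}$ maps $p_{n}\HH$ into $p_{n-1}\HH\oplus p_{n+1}\HH$. In particular,
\begin{equation*}
\chi = \ell + \ell^{*}, \quad\text{where } \ell = \sum_{n\geqslant 0}p_{n+1}\chi p_{n}\in \B(\HH).
\end{equation*}

\begin{lem}\label{lem:relation}
For $n\geqslant 1$, we have $\ell^{*}\ell - c_{n}c_{n+1}\ell\ell^{*} = 1 - c_{n}c_{n+1}$ on $p_{n}\HH$.
\end{lem}

\begin{proof}
For an operator $A$ on $(\C^{N})^{\otimes n}$, set
\begin{equation*}
[A] = (\imath\otimes \Tr)(u^{\otimes n}(1\otimes A))\xi_{h} \quad\text{and}\quad \tau(A) = (t^{*}\otimes 1)(1\otimes A)(t\otimes 1).
\end{equation*}
Thus $\tau$ is the partial trace over the first factor. We have $\chi[A] = [1\otimes A]$, and $[CA'] = [A'C]$ whenever $C$ is an intertwiner between two tensor powers of $u$ and $A'$ is a linear map in the opposite direction.

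The space $p_{n}\HH$ consists of the vectors $[A]$ with $A = f_{n}Af_{n}$. For such an $A$, put $A^{+} = f_{n+1}(1\otimes A)f_{n+1}$ and note that $\tau(A) = f_{n-1}\tau(A)f_{n-1}$. By \eqref{eq:wenzl},
\begin{equation*}
[A^{+}] = [f_{n+1}(1\otimes A)] = [(1 - c_{n}e)(1\otimes A)] = \chi[A] - c_{n}[\tau(A)].
\end{equation*}
Therefore $\ell[A] = [A^{+}]$ and $\ell^{*}[A] = c_{n}[\tau(A)]$. Using \eqref{eq:wenzl} again,
\begin{equation*}
A^{+} = (1\otimes f_{n})(1 - c_{n}e)(1\otimes A)(1 - c_{n}e)(1\otimes f_{n}).
\end{equation*}
Since $\tau(1) = N$, $\tau(e) = 1$ and $e(1\otimes A)e = tt^{*}\otimes \tau(A)$, expanding this product gives
\begin{equation*}
\tau(A^{+}) = (N - 2c_{n})A + c_{n}^{2}\,\tau(A)^{+}.
\end{equation*}
Consequently $\ell^{*}\ell[A] = c_{n+1}[\tau(A^{+})] = c_{n+1}(N - 2c_{n})[A] + c_{n}c_{n+1}\ell\ell^{*}[A]$, and we conclude with $c_{n+1}(N - c_{n}) = 1$.
\end{proof}

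Since $c_{n}c_{n+1}\to q^{2}$, the coefficients of this relation become constant modulo compact operators. Nothing is lost in that quotient, by the following standard fact.

\begin{lem}\label{lem:compact}
The only compact operator in $\Cr(\G)$ is $0$.
\end{lem}

\begin{proof}
The unit vectors $\xi_{n} = \pi(\exp(in\chi))\xi_{h}$ tend weakly to $0$. Indeed, for fixed $m$, $\langle \xi_{m}, \xi_{n}\rangle = h(\exp(i(n-m)\chi))\to 0$ by the Riemann-Lebesgue lemma. If $x\in \Cr(\G)$ is compact, then $\|x\xi_{h}\| = \|x\xi_{n}\|\to 0$. So $x\xi_{h} = 0$, and $x = 0$ because $\xi_{h}$ is cyclic for $\pi$.
\end{proof}

We fix a unital $*$-representation $\sigma : \B(\HH)\to \B(K)$ with kernel $\KK(\HH)$. It is faithful, hence completely isometric, on $\Cr(\G)$.

\section{The dilation of radial multipliers}\label{sec:dilation}

For $x\in \Pol(\G)$, set $\theta(x) = \sum_{m, n}q^{m-n}p_{m}xp_{n}$. Only finitely many values of $m-n$ contribute, so $\theta(x)$ is bounded. On $\Pol(\G)\xi_{h}$ it is the conjugate of $x$ by $\sum_{n}q^{n}p_{n}$. Hence $\theta : \Pol(\G)\to \B(\HH)$ is a unital algebra homomorphism, although it need not preserve adjoints. Consider the operators
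\begin{equation*}
X = (\imath\otimes \sigma)\Delta(\chi) \quad\text{and}\quad Y = (\imath\otimes \sigma\theta)\Delta(\chi)
\end{equation*}
on $\HH\otimes K$. Since $\mu_{n}(\chi)$ is the character of $u^{n}$, we have
\begin{equation}\label{eq:characters}
\mu_{n}(X) = \sum_{i, j}u^{n}_{ij}\otimes \sigma(u^{n}_{ji}) \quad\text{and}\quad \mu_{n}(Y) = \sum_{i, j}u^{n}_{ij}\otimes \sigma\theta(u^{n}_{ji}).
\end{equation}
Let $I_{k} = \{k, k-2, k-4, \dots\}\cap \N$. The following identity is the heart of the proof.

\begin{prop}\label{prop:identity}
For every $k\in \N$,
\begin{equation*}
\sum_{m+n = k}\mu_{m}(Y)^{*}\mu_{n}(Y) = \sum_{d\in I_{k}}D_{d}\,\mu_{d}(X).
\end{equation*}
\end{prop}

\begin{proof}
Let $B = \sum_{n}(1\otimes p_{n+1})\Delta(\chi)(1\otimes p_{n})\in \Pol(\G)\odot \B(\HH)$ and $b = (\imath\otimes \sigma)(B)$, so that
\begin{equation*}
X = b + b^{*} \quad\text{and}\quad Y = qb + q^{-1}b^{*}.
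\end{equation*}
By its definition, $W^{*}$ preserves every subspace $\HH\otimes p_{n}\HH$. It therefore commutes with the projections $1\otimes p_{n}$, and $B = W^{*}(1\otimes \ell)W$. The operator $B^{*}B - q^{2}BB^{*} - (1-q^{2})$ is block diagonal with respect to these projections, and by Lemma \ref{lem:relation} the norms of its blocks tend to $0$. It thus lies in $\B(\HH)\otimes \KK(\HH)$, which gives
\begin{equation*}
b^{*}b - q^{2}bb^{*} = 1 - q^{2}.
\end{equation*}
We deduce that
\begin{equation*}
Y + Y^{*} = NX \quad\text{and}\quad YY^{*} - X^{2} = (q^{-2} - 1)(b^{*}b - q^{2}bb^{*}) = N^{2} - 4.
\end{equation*}
For a formal variable $z$, it follows that
\begin{equation}\label{eq:factorization}
(1 - zY + z^{2})(1 - zY^{*} + z^{2}) = (1 - q^{-1}zX + q^{-2}z^{2})(1 - qzX + q^{2}z^{2}),
\end{equation}
both sides being equal to $(1+z^{2})^{2} - Nz(1+z^{2})X + z^{2}(X^{2} + N^{2} - 4)$. Invert \eqref{eq:factorization} as a formal power series by means of \eqref{eq:generating}, and compare the coefficients of $z^{k}$:
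\begin{equation*}
\sum_{m+n = k}\mu_{m}(Y)^{*}\mu_{n}(Y) = \sum_{m+n = k}q^{m-n}\mu_{m}(X)\mu_{n}(X).
\end{equation*}
When $m+n = k$, the polynomial $\mu_{d}$ occurs in $\mu_{m}\mu_{n}$ exactly if $d\in I_{k}$ and $\vert m-n\vert\leqslant d$. For $d\in I_{k}$, its total coefficient on the right is thus $q^{-d} + q^{-d+2} + \dots + q^{d} = D_{d}$.
\end{proof}

\begin{thm}\label{thm:dilation}
The operators $V_{n} : K\to \HH\otimes K$ defined by $V_{n}\eta = \mu_{n}(Y)(\xi_{h}\otimes \eta)$ are isometries with pairwise orthogonal ranges. For all $k\in \N$ and $x\in \Pol(\G)$,
\begin{equation}\label{eq:dilation}
\sum_{m+n = k}V_{m}^{*}(\pi(x)\otimes 1)V_{n} = \sum_{d\in I_{k}}\sigma(P_{d}(x)).
\end{equation}
\end{thm}

\begin{proof}
We have $V_{n} = \mu_{n}(Y)V_{0}$, and $\pi(x)\otimes 1$ commutes with $Y^{*}$. By Proposition \ref{prop:identity} and \eqref{eq:characters}, the left-hand side of \eqref{eq:dilation} is therefore
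\begin{equation*}
\sum_{d\in I_{k}}D_{d}V_{0}^{*}(\pi(x)\otimes 1)\mu_{d}(X)V_{0} = \sum_{d\in I_{k}}D_{d}\sum_{i, j}\langle \xi_{h}, \pi(x)u^{d}_{ij}\xi_{h}\rangle\,\sigma(u^{d}_{ji}).
\end{equation*}
This equals the right-hand side by \eqref{eq:fourier}. According to \eqref{eq:characters}, the range of $V_{n}$ lies in $p_{n}\HH\otimes K$, so $V_{m}^{*}V_{n} = 0$ for $m\neq n$. Taking $x = 1$ and $k = 2n$ in \eqref{eq:dilation} now gives $V_{n}^{*}V_{n} = 1$.
\end{proof}

\begin{cor}\label{cor:orthogonal}
For $O_{N}^{+}$, the multiplier $T_{z}$ is completely positive when $-1 < z < 1$, and for all $\vert z\vert < 1$,
\begin{equation*}
\|T_{z}\|_{cb}\leqslant \gamma(z) := \frac{\vert 1-z^{2}\vert}{1-\vert z\vert^{2}}.
\end{equation*}
\end{cor}

\begin{proof}
The operator $V(z) = \sum_{n}z^{n}V_{n}$ has norm $(1-\vert z\vert^{2})^{-1/2}$. Multiplying \eqref{eq:dilation} by $(1-z^{2})z^{k}$ and summing over $k$ yields
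\begin{equation*}
\sigma(T_{z}(x)) = (1-z^{2})V(\overline{z})^{*}(\pi(x)\otimes 1)V(z).
\end{equation*}
Both assertions follow, since $\sigma$ is faithful on $\Cr(\G)$.
\end{proof}

Together with Lemma \ref{lem:criterion}, this settles the orthogonal case.

\begin{rem}
Equation \eqref{eq:dilation} shows that $\|\sum_{d\in I_{k}}P_{d}\|_{cb}\leqslant k+1$. Taking differences, $\|P_{d}\|_{cb}\leqslant 2d$ for all $d\geqslant 1$ and $N\geqslant 2$. This is the right order of growth, since $\|P_{d}\|\geqslant (d+1)/3$ by \cite[Section 5]{fre}.
\end{rem}

\section{Free products and weak amenability}\label{sec:final}

The conclusions of Corollary \ref{cor:orthogonal} also hold for $\Z$. There $T_{z}$ is convolution on the unit circle with $(1-z^{2})(1-z\zeta)^{-1}(1-z\overline{\zeta})^{-1}$. This function of $\zeta$ is positive for real $z$, and its $L^{1}$-norm is at most $\gamma(z)$ by the Cauchy-Schwarz inequality.

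One could now finish as in \cite{fre} by quoting the free product theorem of \cite{frenote}, but having the whole family $(T_{z})$ allows a direct argument. We view $\A = \A_{1}\ast\A_{2}$ as a subspace of its GNS space $L^{2}(\A)$. A \emph{reduced word} is a product $a = a_{m}\cdots a_{1}$ of letters taken alternately from $\A_{1}\cap\ker h$ and $\A_{2}\cap \ker h$, the empty word being $1$. Reduced words span $\A$, and $T_{z}$ acts on them letter by letter. Two of them are orthogonal unless they have the same number of letters, in which case $\langle b, a\rangle = \prod_{k}\langle b_{k}, a_{k}\rangle$. For $1\leqslant k\leqslant m$ we write $a = a_{>k}\,a_{k}\,a_{<k}$.

\begin{prop}\label{prop:free}
For $\Z\ast \F O_{N}^{+}$, the multiplier $T_{z}$ is completely positive when $-1 < z < 1$, and for all $\vert z\vert < 1$,
\begin{equation*}
\|T_{z}\|_{cb}\leqslant 1 + \frac{1 + \gamma(z)}{1-\vert z\vert^{2}}.
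\end{equation*}
\end{prop}

\begin{proof}
Write $T = T_{z}$ and let $Z$ be the contraction $\sum_{d}z^{d}p_{d}$ of $L^{2}(\A)$, which is self-adjoint for real $z$. It is enough to show that $\Phi(x) = T(x) - ZxZ$ is completely positive for real $z$, and that $\|\Phi\|_{cb}\leqslant (1+\gamma(z))/(1-\vert z\vert^{2})$. Since $h$ is a trace and $h(T(x)y) = h(xT(y))$, we have for $a, b, x\in \A$
\begin{equation}\label{eq:gamma}
\langle b, \Phi(x)a\rangle = h(x\,\Gamma(a, b)), \quad\text{where } \Gamma(a, b) = T(ab^{*}) - T(a)T(b^{*}).
\end{equation}

Consider first the analogous maps $\Phi_{i} : \A_{i}\to \B(L^{2}(\A_{i}))$ for the two factors. They satisfy $\|\Phi_{i}\|_{cb}\leqslant 1+\gamma(z)$. For real $z$ they are completely positive. Indeed, for finite families $(x_{s})$ and $(y_{s})$ in $\A_{i}$, the matrix $(\Gamma(y_{s}, y_{s'}))_{s, s'}$ is positive by the Schwarz inequality for the unital completely positive map $T\vert_{\A_{i}}$, so that
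\begin{equation*}
\sum_{s, s'}\langle y_{s'}, \Phi_{i}(x_{s'}^{*}x_{s})y_{s}\rangle = h\Big(\sum_{s, s'}x_{s}\Gamma(y_{s}, y_{s'})x_{s'}^{*}\Big)\geqslant 0.
\end{equation*}

Let $E_{i}$ be the span of $1$ and of the reduced words whose rightmost letter is not in $\A_{i}$. Multiplication identifies $E_{i}\odot \A_{i}$ with $\A$, both as inner product spaces and as right $\A_{i}$-modules. In an orthonormal linear basis of $E_{i}$, every $x\in \A$ thus acts as an infinite matrix with entries in $\A_{i}$. Applying $\Phi_{i}$ entrywise defines a map $\Psi_{i} : \A\to \B(L^{2}(\A))$. Looking at finite corners, we see that $\|\Psi_{i}\|_{cb}\leqslant 1+\gamma(z)$ and that $\Psi_{i}$ is completely positive for real $z$. By \eqref{eq:gamma} for $\A_{i}$,
\begin{equation}\label{eq:psi}
\langle w'y', \Psi_{i}(x)wy\rangle = h\big(x\,w\,\Gamma(y, y')\,w'^{*}\big) \qquad (w, w'\in E_{i},\ y, y'\in \A_{i}).
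\end{equation}

We now express $\Phi$ through $\Psi_{1}$ and $\Psi_{2}$. If $a$ and $b$ are non-empty reduced words, then
\begin{equation*}
\Gamma(a, b) = T(a_{>1})\Gamma(a_{1}, b_{1})T(b_{>1}^{*}) + \langle b_{1}, a_{1}\rangle\,\Gamma(a_{>1}, b_{>1}).
\end{equation*}
Indeed, all terms vanish if $a_{1}$ and $b_{1}$ lie in different factors. Otherwise put $\lambda = \langle b_{1}, a_{1}\rangle = h(a_{1}b_{1}^{*})$ and apply $T$ to $ab^{*} = a_{>1}(a_{1}b_{1}^{*} - \lambda)b_{>1}^{*} + \lambda a_{>1}b_{>1}^{*}$, whose first summand is a reduced word. As $\Gamma$ vanishes when one of its arguments is $1$, iterating gives
\begin{equation}\label{eq:telescope}
\Gamma(a, b) = \sum_{k}\langle b_{<k}, a_{<k}\rangle\, T(a_{>k})\Gamma(a_{k}, b_{k})T(b_{>k}^{*}),
\end{equation}
where the sum runs over those $k$ for which $a_{k}$ and $b_{k}$ exist and lie in the same factor.

For $i = 1, 2$ and $k\geqslant 1$, define a linear map $C_{i, k}(z) : \A\to L^{2}(\A)\otimes L^{2}(\A)$ on reduced words by
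\begin{equation*}
C_{i, k}(z)a = T_{z}(a_{>k})a_{k}\otimes a_{<k}
\end{equation*}
if $a_{k}$ exists and lies in $\A_{i}$, and by $0$ otherwise. Every letter has length at least $1$. Hence, for $\xi$ in the span of the words with $m\geqslant k$ letters, $\sum_{i}\|C_{i, k}(z)\xi\|^{2}\leqslant \vert z\vert^{2(m-k)}\|\xi\|^{2}$. Moreover, $C_{i, k}(z)$ sends words with different numbers of letters to orthogonal vectors. The column $C(z) = (C_{i, k}(z))_{i, k}$ therefore satisfies $\|C(z)\|^{2}\leqslant (1-\vert z\vert^{2})^{-1}$. Since $T_{\overline{z}}(w)^{*} = T_{z}(w^{*})$, Equations \eqref{eq:gamma}, \eqref{eq:psi} and \eqref{eq:telescope} say that
\begin{equation*}
\Phi(x) = C(\overline{z})^{*}\Big(\bigoplus_{i, k}\Psi_{i}(x)\otimes 1\Big)C(z),
\end{equation*}
and both assertions about $\Phi$ follow.
\end{proof}

\begin{thm}[Freslon]\label{thm:main}
For every $N\geqslant 2$, the discrete quantum groups $\F O_{N}^{+}$ and $\F U_{N}^{+}$ are weakly amenable, with $\Lambda_{cb}(\F O_{N}^{+}) = \Lambda_{cb}(\F U_{N}^{+}) = 1$.
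\end{thm}

\begin{proof}
For $\F O_{N}^{+}$, combine Corollary \ref{cor:orthogonal} and Lemma \ref{lem:criterion}. By Theorem \ref{thm:embedding}, the irreducible representations of $U_{N}^{+}$ form a subset of those of the free product, so they inherit a length. The corresponding multipliers $T_{z}$ are the restrictions to $\Cr(U_{N}^{+})$ of those of Proposition \ref{prop:free}, and Lemma \ref{lem:criterion} applies again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ban96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 241--244.

\bibitem{ban97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

\bibitem{boca} F. Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

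\bibitem{bra} M. Brannan, \emph{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. \textbf{672} (2012), 223--251.

\bibitem{bo} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{ch} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{dfy} K. De Commer, A. Freslon and M. Yamashita, \emph{CCAP for universal discrete quantum groups} (with an appendix by S. Vaes), Comm. Math. Phys. \textbf{331} (2014), 677--701.

\bibitem{frenote} A. Freslon, \emph{A note on weak amenability for reduced free products of discrete quantum groups}, arXiv:1111.5168.

\bibitem{fre} A. Freslon, \emph{Examples of weakly amenable discrete quantum groups}, J. Funct. Anal. \textbf{265} (2013), 2164--2187, arXiv:1207.1470.

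\bibitem{haa} U. Haagerup, \emph{An example of a non nuclear C*-algebra which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{hss} U. Haagerup, T. Steenstrup and R. Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. \textbf{21} (2010), 1337--1382.

\bibitem{hn} E. Habbestad and S. Neshveyev, \emph{Subproduct systems with quantum group symmetry}, arXiv:2111.10911.

\bibitem{nt} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{ps} T. Pytlik and R. Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.

\bibitem{rx} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. \textbf{599} (2006), 27--59.

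\bibitem{vv} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{vdw} A. Van Daele and S. Wang, \emph{Universal quantum groups}, Internat. J. Math. \textbf{7} (1996), 255--263.

\bibitem{voi} C. Voigt, \emph{The Baum-Connes conjecture for free orthogonal quantum groups}, Adv. Math. \textbf{227} (2011), 1873--1913.

\bibitem{wang} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem{wenzl} H. Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\bibitem{wor} S. L. Woronowicz, \emph{Compact quantum groups}, in Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\bibitem{wys} J. Wysocza\'nski, \emph{An analytic family of uniformly bounded representations of a free product of discrete groups}, Pacific J. Math. \textbf{157} (1993), 373--387.

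\end{thebibliography}

\end{document}
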